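\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Integer sequences with convergent asymptotics]{Integer Sequences with Convergent Asymptotics\\ Are Linearly Recurrent: the Sharp Error Term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J71; 11R06; 11B37; 30B10}

\begin{abstract}
By a theorem of Thue and Hardy, a geometric progression $\xi\alpha^n$ with $\alpha>1$ can approach the integers exponentially fast only when $\alpha$ is a Pisot number. The classical proofs allow a polynomial in $n$ in place of $\xi$, but not a factor like $1/\sqrt n$. We treat all sums $\sum_j\alpha_j^nn^{\beta_j}h_j(1/n)$ in which the $h_j$ are convergent power series, with no arithmetic assumption on the parameters and no upper bound on $|\alpha_j|\ge1$. If integers $a_n$ differ from such a sum by at most $\exp(-Cn/\log n)$, where $C>\sum_j\log^2|\alpha_j|$, then they satisfy a linear recurrence with constant coefficients. Both the rate $n/\log n$ and the constant are best possible.
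\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Write $\|x\|$ for the distance from $x$ to the nearest integer. Thue \cite{Th12} and Hardy \cite{Ha19} showed that if $\|\xi\alpha^n\|$ decays exponentially, with real $\xi\ne0$ and $\alpha>1$, then $\alpha$ is a \emph{Pisot number}: an algebraic integer whose other conjugates lie in the open unit disc. Pisot \cite{Pi38} weakened the hypothesis to square summability; the later history is told in \cite{Bu12}.

We ask what happens when $\xi$ is replaced with $\xi n^\beta$, or with any convergent series in descending powers of $n$. The pole of the generating series at $1/\alpha$ then becomes, in general, a branch point. Two approaches give partial answers. For algebraic data the subspace theorem is available, see \cite{CZ04,KMN19}. For arbitrary data there are theorems of P\'olya type on integer-valued functions in a half-plane, see \cite{Wa20,Yo79}, and their versions for definable functions \cite{BMRW24,JQ20,Wi16}. These restrict the rate of growth: the relevant capacity is that of the segment $[0,\alpha]$, and it is less than $1$ only for $\alpha<4$.

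Fix complex numbers $\alpha_1,\dots,\alpha_r$ with $|\alpha_j|\ge1$, not necessarily distinct, complex numbers $\beta_1,\dots,\beta_r$, and functions $h_1,\dots,h_r$ holomorphic at the origin. Let $\cA=\{\alpha_1,\dots,\alpha_r\}$, and put
\begin{equation}\label{e1}
u_n=\sum_{j=1}^r\alpha_j^nn^{\beta_j}h_j(1/n)=\sum_{\alpha\in\cA}\alpha^ng_\alpha(n),
\qquad\text{where}\quad g_\alpha(z)=\sum_{j:\,\alpha_j=\alpha}z^{\beta_j}h_j(1/z).
\end{equation}
The answer to the question is governed by the quantity
\[
\kappa=\sum_{j=1}^r\log^2|\alpha_j|.
\]

\begin{theorem}\label{t1}
Let $C>\kappa$, and suppose that integers $a_n$ satisfy
\begin{equation}\label{e2}
|a_n-u_n|\le\exp\Bigl(-\frac{Cn}{\log n}\Bigr)\qquad\text{for all large }n.
\end{equation}
Then every $g_\alpha$ is a polynomial, and from some point on the sequence $a_n$ satisfies a linear recurrence with constant coefficients.
\end{theorem}

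\begin{corollary}
Let $\xi\ne0$, $\beta$ and $\alpha>1$ be real, and let $C>\log^2\alpha$. Then
\[
\|\xi n^\beta\alpha^n\|>\exp(-Cn/\log n)
\]
for infinitely many $n$, unless $\beta$ is a non-negative integer and $\alpha$ is a Pisot number.
\end{corollary}

In view of Pisot's theorem one might expect a much weaker hypothesis than \eqref{e2} to suffice. It does not.

\begin{theorem}\label{t2}
Suppose that the $\alpha_j$ are distinct, that $|\alpha_j|>1$, and that the set of pairs $(\alpha_j,\beta_j)$ is stable under complex conjugation. Let $0<C<\kappa$. Then there are uncountably many integer sequences $a_n$ for which \eqref{e2} holds with suitable entire functions $h_1,\dots,h_r$. In particular, the conclusion of Theorem~\textup{\ref{t1}} fails.
\end{theorem}

The plan for Theorem~\ref{t1} is to look first for a recurrence with \emph{polynomial} coefficients. We choose $P_0,\dots,P_L\in\Z[z]$ so that the integers
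\begin{equation}\label{e3}
b_k=\sum_{l=0}^LP_l(k)\,a_{k+l}
\end{equation}
vanish on a long interval. Near $k=n$ the sequence $b_k$ is very close to an exponential polynomial in which $\alpha_j$ contributes a root of multiplicity about $n\log|\alpha_j|/\log n$. When the next term is predicted from the previous ones, each such root multiplies the error by $|\alpha_j|$. The total loss is about $\exp(\kappa n/\log n)$, so \eqref{e2} keeps $b_k$ equal to zero forever. This propagation of zeros goes back to Thue and Pisot; Perelli and Zannier \cite{PZ84} used it with polynomial coefficients for sequences satisfying congruences.

Section~\ref{s2} explains why any recurrence is enough, and Section~\ref{s3} produces one. Section~\ref{s4} supplies the building blocks for Theorem~\ref{t2}. The proofs are completed in Section~\ref{s5}.

\section{Algebraic ingredients}\label{s2}

Choose $R_0\ge1$ such that all the $h_j$ are holomorphic on the closed disc $|w|\le1/R_0$. With principal branches of the powers, the functions $g_\alpha$ are holomorphic and of polynomial growth on the connected domain
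\[
\Omega=\{z\in\C:|z|>R_0\}\setminus(-\infty,0].
\]
We call a sequence \emph{negligible} if it is $O(n^{-A})$ for every $A$. We use Siegel's lemma in its standard form: $E$ homogeneous linear equations in $U>E$ unknowns, with integer coefficients bounded by $A\ge1$, have a non-zero integer solution bounded by $(UA)^{E/(U-E)}$.

\begin{lemma}\label{l1}
If a sequence of the form \eqref{e1} is negligible, then all its functions $g_\alpha$ vanish identically.
\end{lemma}

\begin{proof}
Merge the terms with equal $\alpha_j$ and with $\beta_j$ congruent modulo $\Z$, discard zero terms, and adjust the $\beta_j$ so that $h_j(0)\ne0$. Suppose that some terms remain. Among those with the largest $|\alpha_j|$, keep those with the largest $\operatorname{Re}\beta_j$. Dividing by their common order of magnitude gives
\[
\sum_\nu c_\nu\zeta_\nu^nn^{\mathrm i\tau_\nu}\to0\qquad\text{as }n\to\infty,
\]
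where $c_\nu\ne0$, $|\zeta_\nu|=1$, the $\tau_\nu$ are real and the pairs $(\zeta_\nu,\tau_\nu)$ are distinct. Multiply by $\zeta_1^{-n}n^{-1-\mathrm i\tau_1}$, sum over $n\le x$ and divide by $\log x$. The sums $\sum_{n\le x}\zeta^nn^{-1+\mathrm i\tau}$ are bounded unless $(\zeta,\tau)=(1,0)$, so the limit as $x\to\infty$ gives $c_1=0$, a contradiction.
\end{proof}

The next lemma is where the convergence of the series $h_j$ rules out solutions like $\Gamma(z+\frac12)/\Gamma(z+1)$.

\begin{lemma}\label{l2}
Let $g$ be holomorphic and of polynomial growth on $\Omega$. Suppose that
\[
\sum_{l=0}^L\alpha^lP_l(z)g(z+l)=0
\]
for all large real $z$, where $\alpha\ne0$ and the $P_l\in\Z[z]$ are not all zero. Then $g$ is a rational function whose poles are algebraic numbers.
\end{lemma}

\begin{proof}
After an integer shift of $z$ we may assume that $P_0\ne0$. The identity
\begin{equation}\label{e4}
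P_0(z)g(z)=-\sum_{l\ge1}\alpha^lP_l(z)g(z+l)
\end{equation}
continues $g$ from the half-plane $\operatorname{Re}z>R_0$ to a meromorphic function on $\C$. This continuation agrees with $g$ on $\Omega$. By continuity, it obeys the polynomial bound on the ray $z<-R_0$ as well. It therefore has finitely many poles and polynomial growth, so it is rational.

Given a pole, let $z_1$ be the rightmost pole in its class modulo $\Z$. The right-hand side of \eqref{e4} is regular at $z_1$, hence $P_0(z_1)=0$.
\end{proof}

The following lemma combines the argument of Thue and Pisot with a theorem of P\'olya \cite{Po21} and Cantor \cite{Ca65}. We include the proof.

\begin{lemma}\label{l3}
Suppose that all the $g_\alpha$ in \eqref{e1} are rational functions with algebraic poles, and that $a_n-u_n$ is negligible for some integers $a_n$. Then, for all large $n$,
\begin{equation}\label{e5}
a_n=\sum_\theta F_\theta(n)\theta^n,
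\end{equation}
where the sum is finite, the $\theta$ are distinct non-zero algebraic numbers, and the $F_\theta$ are non-zero polynomials over $\overline\Q$. The terms with $|\theta|\ge1$ are exactly the non-zero terms $g_\alpha(n)\alpha^n$.
\end{lemma}

\begin{proof}
Take a non-zero $q\in\Z[z]$ such that every $qg_\alpha$ is a polynomial. Choose positive integers $d_\alpha>\deg(qg_\alpha)$ and let $d=\sum_\alpha d_\alpha$. The integers $c_n=q(n)a_n$ differ by $O(n^{-2})$ from a solution of the recurrence with monic characteristic polynomial $\prod_\alpha(x-\alpha)^{d_\alpha}$.

For large $N$, apply Siegel's lemma to the $d$ equations
\[
\sum_{l=0}^Ny_lc_{k+l}=0,\qquad N\le k<N+d.
\]
Their coefficients are $e^{O(N)}$, so there is a non-zero integer solution with $y_l=O(1)$. Uniformly in $k\ge N$, the integers $\sum_ly_lc_{k+l}$ differ by $O(1/N)$ from a solution of the same recurrence of order $d$. If $d$ consecutive ones vanish, the next is $O(1/N)$ and vanishes too. Thus $c_n$ is linearly recurrent over $\Q$ from some point on, and \eqref{e5} holds with \emph{rational} functions $F_\theta\in\overline\Q(z)$.

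Suppose that some $F_\theta$ has a pole $z_0$, and let $\mu\ge1$ be the largest order of such a pole at $z_0$. Write $(z-z_0)^\mu F_\theta(z)=A_\theta(z)/B_\theta(z)$ with polynomials satisfying $B_\theta(z_0)\ne0$. The numbers $A_\theta(z_0)$ are not all zero, so there is an integer $t\ge0$ with
\[
\sigma=\sum_\theta\frac{A_\theta(z_0)}{B_\theta(z_0)}\,\theta^t\ne0.
\]
All the numbers involved lie in one number field, which embeds in $\Q_p$ for infinitely many primes $p$. For a large such $p$, the number $z_0$ and the coefficients of $A_\theta$, $B_\theta$ lie in $\Z_p$, while $\theta$, $B_\theta(z_0)$ and $\sigma$ are units. Take a large $n$ with $n\equiv z_0\pmod p$ and $n\equiv t\pmod{p-1}$. Then $(n-z_0)^\mu a_n\equiv\sigma\not\equiv0\pmod p$, which is impossible for $a_n\in\Z$.

So the $F_\theta$ are polynomials. The last assertion follows from Lemma~\ref{l1}, applied to $u_n-\sum_{|\theta|\ge1}F_\theta(n)\theta^n$.
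\end{proof}

\section{Propagation of zeros}\label{s3}

We need two estimates for exponential sums. The first is a form of Tijdeman's growth lemma \cite{Ti71}.

\begin{lemma}\label{l4}
Let $E(t)$ be a linear combination of at most $m$ functions $e^{\gamma t}$ with $|\gamma|\le\Delta$, and let $0<\rho\le1$. Then
\[
\max_{|t|\le1}|E(t)|\le m\rho^{-m}e^{2\Delta}\max_{|t|\le\rho}|E(t)|.
\]
\end{lemma}

\begin{proof}
We may assume that there are exactly $m$ distinct exponents $\gamma_1,\dots,\gamma_m$. Newton interpolation of $\gamma\mapsto e^{\gamma t}$ at these points gives
\[
E(t)=\sum_{i=0}^{m-1}d_i(t)\,\bigl((\partial-\gamma_1)\dotsb(\partial-\gamma_i)E\bigr)(0),
\]
where $\partial=d/dt$ and the divided differences satisfy $|d_i(t)|\le e^\Delta/i!$ for $|t|\le1$. Let $X=\max_{|t|\le\rho}|E(t)|$. By Cauchy's inequalities, the factor multiplying $d_i(t)$ is at most
\[
\sum_{l=0}^i\binom il\Delta^{i-l}\,l!\,\rho^{-l}X\le i!\,\rho^{-i}e^{\Delta}X
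\]
in absolute value. Summing over $i$ proves the claim.
\end{proof}

\begin{lemma}\label{l5}
There is a constant $c$, depending only on $\cA$, with the following property. Let $Q_\alpha$, for $\alpha\in\cA$, be polynomials of degree less than $M_\alpha$, where $M_\alpha\ge1$. Let $W\ge\sum_\alpha M_\alpha$ and $v_i=\sum_\alpha\alpha^{-i}Q_\alpha(i)$. Then
\[
|Q_\alpha(y)|\le c^W\max_{1\le i\le W}|v_i|\qquad\text{for all complex }y\text{ with }|y|\le W.
\]
\end{lemma}

\begin{proof}
We have $V(x)=\sum_{i\ge1}v_ix^{i-1}=A(x)/B(x)$, where $B(x)=\prod_\alpha(1-x/\alpha)^{M_\alpha}$ and $\deg A<\deg B\le W$. The polynomial $A$ is a truncation of $BV$, so the sum of the absolute values of its coefficients is at most $e^{O(W)}\max_{i\le W}|v_i|$.

By the residue theorem, $v_i=-\sum_\alpha\Res_{x=\alpha}V(x)x^{-i}$ for $i\ge1$. Since an exponential polynomial has a unique representation,
\[
Q_\alpha(y)=-\Res_{x=\alpha}V(x)(x/\alpha)^{-y}.
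\]
Compute this residue on a fixed small circle around $\alpha$. There both $1/B(x)$ and $(x/\alpha)^{-y}$ are bounded by $e^{O(W)}$.
\end{proof}

\begin{lemma}\label{l6}
Under the hypotheses of Theorem~\textup{\ref{t1}}, there are $P_0,\dots,P_L\in\Z[z]$, not all zero, such that the numbers $b_k$ in \eqref{e3} vanish for all large $k$.
\end{lemma}

\begin{proof}
Since $C>\kappa$, we can fix a small $\delta>0$ and a large integer $K$ with
\begin{equation}\label{e6}
\kappa'=(1+\delta)\sum_{j=1}^r\bigl(\log|\alpha_j|+\delta\bigr)\log\bigl(|\alpha_j|+|\alpha_j|^{1-K}\bigr)<C.
\end{equation}
Let $N$ be large, $L=\lfloor\log^5N\rfloor$ and $D=\lfloor N/\log^3N\rfloor$. We require $\deg P_l\le D$ and $b_k=0$ for $N\le k<2N$. These are $N$ equations in at least $N\log^2N$ unknowns, with integer coefficients of size $e^{O(N)}$. Siegel's lemma gives polynomials $P_l$, not all zero, with coefficients bounded by $H=\exp(O(N/\log^2N))$.

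Now let $n\ge2N$ and assume that $b_k=0$ for $N\le k<n$. We shall prove that $b_n=0$, provided $N$ was chosen large enough. All implied constants below are independent of $N$ and $n$, and all $o$-terms refer to $N\to\infty$, uniformly in $n\ge2N$. Put $\ell=n/\log n$. By monotonicity,
\begin{equation}\label{e7}
L\le\log^5n,\qquad D\log n=o(\ell),\qquad\log H=o(\ell).
\end{equation}
For $j=1,\dots,r$ and $\alpha\in\cA$ define
\[
m_j=\bigl\lceil(\log|\alpha_j|+\delta)\ell\bigr\rceil,\qquad
m_\alpha=\sum_{j:\,\alpha_j=\alpha}m_j,\qquad
M_\alpha=\lceil(1+\delta)m_\alpha\rceil,\qquad
W=K\sum_{\alpha\in\cA}M_\alpha.
\]
Then $W=O(\ell)$, so that $W\le n/4$ and $n-W\ge N$.

\medskip
\emph{Step 1: truncating the series.}
Substituting $a_k=u_k+(a_k-u_k)$ into \eqref{e3} gives
\[
b_k=\sum_{j=1}^r\alpha_j^kk^{\beta_j+D}\Phi_j(1/k)+e_k,
\]
where $e_k=\sum_lP_l(k)(a_{k+l}-u_{k+l})$ and
\[
\Phi_j(w)=\sum_{l=0}^L\alpha_j^l\,w^DP_l(1/w)\,(1+lw)^{\beta_j}\,h_j\Bigl(\frac w{1+lw}\Bigr).
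\]
Let $n-W\le k\le n$. Then $k/\log k\ge\ell-o(\ell)$, so \eqref{e2} and \eqref{e7} give $|e_k|\le e^{-C\ell+o(\ell)}$.

The function $\Phi_j$ is holomorphic and bounded by $e^{o(\ell)}$ on the disc $|w|\le1/R$, where $R=2(L+R_0)$. Replacing it with its Taylor polynomial of degree less than $m_j$ changes the $j$th summand by at most
\[
|\alpha_j|^ne^{o(\ell)}(2R/n)^{m_j}\le e^{-\delta n+o(n)},
\]
because $m_j\log n\ge n\log|\alpha_j|+\delta n$ and $m_j\log(2R)=O(\ell\log\log n)$. Hence there is a number $\eta=e^{-C\ell+o(\ell)}$ such that
\begin{equation}\label{e8}
\Bigl|b_k-\sum_{\alpha\in\cA}\alpha^kS_\alpha(k)\Bigr|\le\eta\qquad\text{for }n-W\le k\le n,
\end{equation}
where $S_\alpha(z)$ is a linear combination of at most $m_\alpha$ powers $z^\gamma$ with $|\gamma|=O(\ell)$.

\medskip
\emph{Step 2: passing to polynomials.}
Put
\[
X=\max_{\alpha\in\cA}\ \max_{|z-n|\le W}|\alpha^nS_\alpha(z)|.
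\]
Apply Lemma~\ref{l4} to $E(t)=\alpha^nS_\alpha(ne^t)$ with $\rho=W/(2n)$. Under $z=ne^t$, the disc $|t|\le\rho$ maps into $|z-n|\le W$, while $|\log(z/n)|<1$ for $|z-n|\le n/2$. Therefore
\[
|\alpha^nS_\alpha(z)|\le(n/W)^{m_\alpha}e^{O(\ell)}X\qquad\text{for }|z-n|\le n/2.
\]
Let $Q_\alpha(y)$ be the Taylor polynomial of degree less than $M_\alpha$ of the function $\alpha^nS_\alpha(n-y)$. Cauchy's inequalities give, for $|y|\le W$,
\begin{equation}\label{e9}
|\alpha^nS_\alpha(n-y)-Q_\alpha(y)|\le(W/n)^{M_\alpha-m_\alpha}e^{O(\ell)}X\le\varepsilon X,
\end{equation}
where $\varepsilon=\exp(-\delta^2\ell\log\log n+O(\ell))$. Here we used $W/n=O(1/\log n)$ and $M_\alpha-m_\alpha\ge\delta^2\ell$. Set $v_i=\sum_\alpha\alpha^{-i}Q_\alpha(i)$. As $|\alpha|\ge1$, estimates \eqref{e8} and \eqref{e9} imply
\begin{equation}\label{e10}
|b_{n-i}-v_i|\le\eta+r\varepsilon X\qquad\text{for }0\le i\le W.
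\end{equation}

\medskip
\emph{Step 3: bounding $X$.}
By assumption, $b_{n-i}=0$ for $1\le i\le W$. Lemma~\ref{l5}, together with \eqref{e9} and \eqref{e10}, yields
\[
X\le\varepsilon X+c^W(\eta+r\varepsilon X).
\]
Since $c^W=e^{O(\ell)}$, we have $\varepsilon=o(1)$ and $c^W\varepsilon=o(1)$. It follows that $X\le2c^W\eta$, and then that $r\varepsilon X\le\eta$. So the right-hand side of \eqref{e10} is at most $2\eta$.

\medskip
\emph{Step 4: predicting $b_n$.}
The obvious annihilator $\prod_\alpha(1-\alpha x)^{M_\alpha}$ has coefficients too large for the sharp constant. As in Szeg\H{o}'s extremal problem, we use truncated Blaschke factors instead:
\[
\lambda(x)=\prod_{\alpha\in\cA}\biggl((1-\alpha x)\sum_{i=0}^{K-1}(x/\overline\alpha)^i\biggr)^{M_\alpha}=\sum_{i=0}^W\lambda_ix^i,\qquad\lambda_0=1.
\]
On the unit circle $|1-\alpha x|=|\alpha|\,|1-x/\overline\alpha|$. Consequently,
\[
|\lambda_i|\le\max_{|x|=1}|\lambda(x)|\le\prod_{\alpha\in\cA}\bigl(|\alpha|+|\alpha|^{1-K}\bigr)^{M_\alpha}=e^{\kappa'\ell+O(1)}.
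\]
The polynomial $\lambda$ vanishes to order at least $M_\alpha>\deg Q_\alpha$ at $1/\alpha$, so $\sum_i\lambda_iv_i=0$. Hence
\[
|b_n|=\Bigl|\sum_{i=0}^W\lambda_i(b_{n-i}-v_i)\Bigr|\le2\eta(W+1)e^{\kappa'\ell+O(1)}=e^{(\kappa'-C)\ell+o(\ell)}<1
\]
by \eqref{e6}. The integer $b_n$ is thus zero, and the lemma follows by induction on $n$.
\end{proof}

\section{Extremal sequences}\label{s4}

In this section the $\alpha_j$ and $\beta_j$ are as in Theorem~\ref{t2}, and again $\ell=n/\log n$. We show that the loss in Step~4 does occur: a sequence of the form \eqref{e1} can stay below roughly $e^{-\kappa\ell}$ for $k<n$ and then jump to about $1$ at $k=n$.

\begin{lemma}\label{l7}
Fix $0<\delta<\frac12$. For every large $n$ there are polynomials $h_{1,n},\dots,h_{r,n}$ such that
\[
f_n(k)=\sum_{j=1}^r\alpha_j^kk^{\beta_j}h_{j,n}(1/k)
\]
is real for all integers $k\ge1$, and
\begin{gather}
\tfrac12\le f_n(n)\le1,\qquad f_n(k)=O\bigl(e^{-(1-2\delta)\kappa\ell}\bigr)\quad\text{uniformly for }1\le k<n,\label{e11}\\
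|h_{j,n}(w)|\le|\alpha_j|^{-\delta n/2}\qquad\text{for }|w|\le\log n.\label{e12}
\end{gather}
\end{lemma}

\begin{proof}
Put $m_j=\lfloor(1-2\delta)\ell\log|\alpha_j|\rfloor$ and $s_j=\lfloor\delta\ell\log|\alpha_j|\rfloor$. Consider the Blaschke product
\[
B(x)=\prod_{j=1}^r\Bigl(\frac{1-\overline{\alpha_j}x}{\alpha_j-x}\Bigr)^{m_j}=\sum_{i\ge0}B_ix^i.
\]
It has modulus $1$ on the unit circle, so $|B_i|\le1$. The number $\Lambda=B(\infty)=1/B_0$ is real, and $|\Lambda|=e^{(1-2\delta)\kappa\ell+O(1)}$. Define
\[
Q_j(y)=-\Res_{x=\alpha_j}\frac{B(x)}x\,(x/\alpha_j)^{-y},
\]
a polynomial of degree less than $m_j$. The residue theorem for $B(x)x^{-i-1}$ gives
\begin{equation}\label{e13}
\sum_{j=1}^r\alpha_j^{-i}Q_j(i)=\begin{cases}B_0-\Lambda&\text{if }i=0,\\ B_i&\text{if }i\ge1.\end{cases}
\end{equation}
Integrating over a fixed, sufficiently small circle around $\alpha_j$, we also get
\begin{equation}\label{e14}
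|Q_j(y)|\le e^{O(\ell)}|\alpha_j|^{\delta|y|/4}\qquad\text{for all }y\in\C.
\end{equation}

To turn $Q_j(n-k)$ into $k^{\beta_j}$ times a polynomial in $1/k$, we multiply it by a weight close to $1$ near $k=n$. Let $T_j(t)$ be the Taylor polynomial of degree less than $s_j$ of $(1+t)^{\beta_j-m_j}$, and set
\[
\omega_j(k)=(n/k)^{m_j-\beta_j}\,T_j(n/k-1).
\]
The bound $\bigl|\binom{\beta_j-m_j}i\bigr|\le2^ie^{O(\ell)}$ shows that
\begin{equation}\label{e15}
\begin{aligned}
|T_j(t)|&\le e^{O(\ell)}\max(1,|t|)^{s_j}&&\text{for }t\in\C,\\
|T_j(t)-(1+t)^{\beta_j-m_j}|&\le e^{O(\ell)}|t|^{s_j}&&\text{for }|t|\le\tfrac14.
\end{aligned}
\end{equation}
Now take
\[
h_{j,n}(w)=-\Lambda^{-1}\alpha_j^{-n}n^{m_j-\beta_j}\cdot w^{m_j}Q_j(n-1/w)\cdot T_j(nw-1).
\]
This is a polynomial in $w$. Writing $i=n-k$, we have
\begin{equation}\label{e16}
f_n(k)=-\Lambda^{-1}\sum_{j=1}^r\alpha_j^{-i}Q_j(i)\,\omega_j(k).
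\end{equation}
Complex conjugation permutes the summands, so $f_n(k)$ is real. From \eqref{e13} and $\omega_j(n)=1$ we get $f_n(n)=1-\Lambda^{-2}$.

Let $1\le i\le n-1$. By convexity,
\[
\log\frac n{n-i}\le\frac{i\log n}{n-1}\le\frac{i+1}\ell.
\]
Since $m_j+s_j\le(1-\delta)\ell\log|\alpha_j|$, the first bound in \eqref{e15} gives $|\omega_j(k)|\le e^{O(\ell)}|\alpha_j|^{(1-\delta)i}$. By \eqref{e14}, the $j$th summand in \eqref{e16} is then bounded by $e^{O(\ell)}|\alpha_j|^{-3\delta i/4}$. This is at most $1$ when $i\ge A\ell$, for a suitable constant $A$.

When $1\le i<A\ell$, we have $n/k-1=O(1/\log n)$. The second bound in \eqref{e15} gives
\[
|\omega_j(k)-1|\le e^{O(\ell)}(\log n)^{-s_j},
\]
and \eqref{e14} gives $|\alpha_j^{-i}Q_j(i)|\le e^{O(\ell)}$. By \eqref{e13}, the sum in \eqref{e16} equals $B_i+o(1)$. Thus $f_n(k)=O(1/|\Lambda|)$ in both ranges, which proves \eqref{e11}.

Finally, on the circle $|w|=\log n$, estimates \eqref{e14} and \eqref{e15} give
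\[
|h_{j,n}(w)|\le e^{O(\ell)}|\alpha_j|^{-n+\delta n/4}(n\log n)^{m_j+s_j}\le|\alpha_j|^{-3\delta n/4}e^{o(n)}.
\]
The maximum principle implies \eqref{e12}.
\end{proof}

\section{Conclusion}\label{s5}

\begin{proof}[Proof of Theorem~\textup{\ref{t1}} and the Corollary]
Take the polynomials $P_l$ from Lemma~\ref{l6}. Since $a_n-u_n$ is negligible, so is
\[
\sum_{l=0}^LP_l(n)u_{n+l}=\sum_{\alpha\in\cA}\alpha^n\sum_{l=0}^L\alpha^lP_l(n)g_\alpha(n+l).
\]
This sequence is again of the form \eqref{e1}, as we saw in Step~1. By Lemma~\ref{l1}, each inner sum vanishes identically. By Lemma~\ref{l2}, each $g_\alpha$ is a rational function with algebraic poles. Lemma~\ref{l3} now gives the theorem.

If the inequality in the Corollary holds for only finitely many $n$, the above applies to $u_n=\xi n^\beta\alpha^n$. Then $\xi z^\beta$ is a polynomial, and $\alpha$ is the only $\theta$ in \eqref{e5} with $|\theta|\ge1$. The characteristic roots $\theta$ of a linearly recurrent sequence of integers form a Galois-stable set, and they are algebraic integers by Fatou's lemma. Hence $\alpha$ is a Pisot number.
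\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{t2}}]
Choose $\delta$ with $(1-2\delta)\kappa>C$, and let Lemma~\ref{l7} apply for $n\ge n_0$. We select real numbers $t_n$ with $|t_n|\le2$, one after another, so that
\[
a_n=\sum_{\nu=n_0}^nt_\nu f_\nu(n)
\]
is an integer. Since $\frac12\le f_n(n)\le1$, at least two values of $a_n$ are available at every step. This gives uncountably many integer sequences.

By \eqref{e12}, the series $h_j=\sum_{\nu\ge n_0}t_\nu h_{j,\nu}$ define entire functions. The corresponding sequence \eqref{e1} is $u_n=\sum_{\nu\ge n_0}t_\nu f_\nu(n)$. By \eqref{e11},
\[
|u_n-a_n|\le2\sum_{\nu>n}|f_\nu(n)|=O\Bigl(\sum_{\nu>n}e^{-(1-2\delta)\kappa\nu/\log\nu}\Bigr)=o\bigl(e^{-Cn/\log n}\bigr).
\]
Only countably many integer sequences are linearly recurrent from some point on.
\end{proof}

The last construction still works if a fixed real sequence is added to $u_n$ beforehand. So for all real $\xi$, $A$, $\alpha>1$ and $0<C<\log^2\alpha$ there is an entire function $h$ with
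\[
\bigl\|\alpha^n\bigl(\xi+n^{-A}h(1/n)\bigr)\bigr\|\le\exp(-Cn/\log n)\qquad\text{for all large }n.
\]
Pisot's square-summability theorem is therefore destroyed by analytic perturbations of $\xi$ of arbitrarily high order, whereas the theorem of Thue and Hardy survives them.

For positive $\alpha_j$ and real $\beta_j$, $h_j$, the sequence \eqref{e1} comes from a germ definable in $\mathbb R_{\mathrm{an},\exp}$. Theorem~\ref{t1} shows that an integer-valued germ of this shape is an exponential polynomial, whatever its rate of growth. This is the kind of conclusion conjectured by Wilkie \cite{Wi16}, and proved in \cite{BMRW24} for all definable germs of growth $O(2^{(1+10^{-5})x})$.

Some questions are left untouched. We do not decide the borderline case $C=\kappa$. Theorem~\ref{t2} uses the freedom in the $h_j$, so it does not show that the Corollary is optimal for the pure sequences $\xi n^\beta\alpha^n$. Nor does the method bear on the classical question of whether $\|\xi\alpha^n\|$ can tend to zero for a transcendental $\alpha>1$ and $\xi\ne0$.

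\end{document}
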